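\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\brks}[1]{\langle #1\rangle}
\newcommand{\comb}{\mathsf{comb}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{\emph{#1.~}}}

\title{No Definable Choice on Thin Trees, via Guarded Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monadic second-order logic cannot pick an element from every non-empty set
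of nodes of the infinite binary tree. Bilkowski and Skrzypczak conjectured
in 2013 that it fails to do so even for \emph{thin} sets, whose prefixes
contain only countably many branches. They showed that the conjecture would
make it decidable whether a regular tree language and its complement are
both recognised by unambiguous automata.

We prove the conjecture, and with it the decidability result. The method
has a parallel in the semantics of hybrid while-loops, where divergent runs carry
values, and where a loop is solved by passing to a \emph{guarded}
representative along a section of an evaluation map. We construct such a
section for every minimal finite algebra of infinite products, and unfold it
into a marking of the binary tree that is consistent along all branches. The
construction does not need the products to be regular, and so it excludes
choice in stronger logics as well.
\end{abstract}

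\section{Introduction}

\runin{Motivation and context}
Gurevich and Shelah~\cite{GS83} proved that no formula of monadic
second-order logic (MSO) selects an element from each non-empty set of nodes
of the infinite binary tree. This theorem is the standard reason why some
regular tree languages have no \emph{unambiguous} automaton, i.e.\ no
automaton with at most one accepting run per input~\cite{CLNW10}.

Bilkowski and Skrzypczak~\cite{BS13} found that a finer understanding of
unambiguity depends on the same question for thin sets. Their \emph{thin
choice conjecture} states that
\begin{quote}
no MSO formula $\varphi(x,X)$ holds for exactly one $x\in X$ whenever $X$ is
a non-empty thin set of nodes.
\end{quote}
They also gave it an algebraic form. Suppose that a finite algebra can
evaluate an infinite branch once the values of the subtrees hanging off that
branch are known. This suffices to evaluate thin trees, by induction. On the
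full binary tree the induction has no starting point. The conjecture says
that one can nevertheless mark all nodes with values so that \emph{every}
branch evaluates to the mark of its first node.

A related difficulty occurs in the semantics of hybrid programs. A
non-terminating loop has a duration, namely an infinite sum, and this value
is not a least fixpoint. Goncharov and Neves~\cite{GN19} therefore work with
a \emph{layered} monad that retains the whole stream of durations, and in
which guarded loops have unique solutions. A map $\rho$ evaluates streams.
It has a right inverse $\upsilon$, chosen so that $\upsilon f$ is guarded for
every loop body $f$. The loop is then interpreted as
$\rho\,(\upsilon f)^\dagger$: represent, iterate, evaluate. Our construction
on branches of trees has a similar shape, with one-step contexts in place of
durations, and we present it in their notation.

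\runin{Contributions and overview}
We obtain three results.
\begin{enumerate}
\item Consistent markings always exist, and they can be selected from any
  closed family of candidate values (Theorem~\ref{thm:main}). On regular
  trees this holds for arbitrary, possibly non-regular, infinite products.
\item The thin choice conjecture is true. More generally, no choice function
  on thin sets is compatible with a congruence of finite index
  (Theorem~\ref{thm:choice} and Corollary~\ref{cor:mso}).
\item It is decidable whether a regular tree language is
  \emph{bi-unambiguous}, i.e.\ whether both it and its complement have
  unambiguous automata (Theorem~\ref{thm:bi}).
\end{enumerate}
Two features of the problem determine the shape of the proof.
\begin{itemize}
\item The algebra comes without an order, and its infinite product may act
  like a negation. All subtrees of the unlabelled tree are equal, yet they
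  may have to receive different marks (Example~\ref{ex:neg}). So we unfold
  the marking from the root downwards, and do not compute it as a fixpoint
  in the algebra.
\item Guards are not given. For durations, any single layer serves as one.
  Here a guard is a context that \emph{forgets its argument}, and it must be
  inserted on every path without changing any value. We show that a path
  becomes such a guard once it has passed through all values of the algebra
  sufficiently often (Section~\ref{sec:section}).
\end{itemize}

\runin{Related work}
The closest work is~\cite{BS13}; see also the monograph~\cite{Skr16}. It
proves the equivalence of the conjecture with the existence of consistent
markings. It also gives a test for bi-unambiguity that is always sound, is
complete for deterministic languages, and is complete in general if the
conjecture holds. The reductions in Sections~\ref{sec:choice}
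and~\ref{sec:bi} are versions of theirs, which we prove in the form needed
here. The new part is the existence theorem on which they depend. Algebras
for thin trees originate in~\cite{BIS13} and extend those of
Wilke~\cite{Wil93}. Blumensath~\cite{Blu23} takes up consistent markings
again in his study of tree algebras. To our knowledge the conjecture has
remained open. The elementary proof of the Gurevich--Shelah theorem by
Carayol and L\"oding~\cite{CL07} does not give it, since every node is a
prefix of an element of the sets used there.

The pair $(\rho,\upsilon)$ of~\cite{GN19} is an instance of the retractions
of~\cite{GSRP17}. Lemma~\ref{lem:order} below is modelled on Trahtman's
construction of compatible orders for aperiodic
automata~\cite{Tra07,Vol09}, and its proof uses minimal images as in tame
congruence theory~\cite{HM88}. Visiting a list of targets in rotation is a
familiar device from infinite games~\cite{Zie98}.

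\section{Preliminaries and Notation}

Let $2=\{0,1\}$ and $\bar d=1-d$. \emph{Nodes} are words $v\in 2^*$, and the
empty word $\varepsilon$ is the root. A \emph{tree} over a finite alphabet
$A$ is a map $t\colon 2^*\to A$. Its subtree at $v$ is $t|_v(u)=t(vu)$, and
$t$ is \emph{regular} if it has finitely many distinct subtrees.

A set $X\subseteq 2^*$ is \emph{thin} if only countably many
$\beta\in2^\omega$ have all their finite prefixes among the prefixes of
elements of $X$. By the Cantor--Bendixson theorem, $X$ fails to be thin
exactly when some non-empty set $Z$ of such prefixes contains two
incomparable extensions of each of its members. Thus thinness is
MSO-definable.

We use the following classical results (see~\cite{Tho97}). A set of
$\omega$-words is MSO-definable iff it is recognised by a parity automaton,
which can be taken deterministic; such sets are called $\omega$-regular. A
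set of trees is MSO-definable iff it is recognised by a nondeterministic
parity tree automaton. These translations are effective, and the MSO theory
of the binary tree is decidable. Finally, by \emph{Rabin's basis theorem},
every non-empty MSO-definable set of trees contains a regular tree.

A \emph{transformation monoid} on a set is a set of self-maps that contains
the identity and is closed under composition, which we write as
juxtaposition. A binary relation is \emph{compatible} with the monoid if
each of its maps preserves the relation. \emph{Jordan's
theorem}~\cite{Ser03} states that a transitive group of permutations of a
finite set with at least two points contains a permutation without fixed
points.

\section{Loop Algebras and Consistent Markings}\label{sec:alg}

We begin with the structure needed to give a value to a divergent walk down
a tree.

\begin{definition}[Loop algebra]
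Let $H$ be a non-empty finite set with an operation $a\colon H\times H\to H$
for each letter $a\in A$. The elements of $\Gamma=A\times2\times H$ are
called \emph{steps}; the last two components of a step are its
\emph{direction} and its \emph{side}. Steps act on $H$ by
\[
  \brks{a,0,s}\cdot x=a(x,s),\qquad \brks{a,1,s}\cdot x=a(s,x),
\]
and finite words act by
$\gamma_1\dots\gamma_n\cdot x=\gamma_1\cdot(\dots(\gamma_n\cdot x))$.
A \emph{loop algebra} is such a structure together with a map
$\pi\colon\Gamma^\omega\to H$ satisfying
\begin{equation}\label{eq:pi}
  \pi(\gamma w)=\gamma\cdot\pi(w)
  \qquad(\gamma\in\Gamma,\ w\in\Gamma^\omega).
\end{equation}
It is \emph{regular} if every $\pi^{-1}(h)$ is $\omega$-regular.
\end{definition}

By~\eqref{eq:pi}, every non-empty word $c\in\Gamma^*$ has a fixed point in
$H$, namely $\pi(c^\omega)$.

\begin{remark}
Replacing durations by steps in the layered monad of~\cite{GN19} yields
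$\hat QX=\Gamma^*\times X\cup\Gamma^\omega$. Equation~\eqref{eq:pi} says that
$\brks{c,x}\mapsto c\cdot x$ and $w\mapsto\pi(w)$ make $H$ an algebra for
this monad, with $\pi$ in the role of infinite summation. Every finite thin
algebra in the sense of~\cite{BS13} yields a regular loop algebra, because
the fibres of the infinite product of a finite Wilke algebra are
$\omega$-regular~\cite{Wil93}.
\end{remark}

\begin{definition}[Consistent marking]
A \emph{marking} of a tree $t$ is a map $\tau\colon2^*\to H$. Consider a
finite or infinite path $v_0,v_1,\dots$ with $v_n=v_{n-1}d_n$. Its
\emph{log} is the word whose $n$-th letter is
$\brks{t(v_{n-1}),d_n,\tau(v_{n-1}\bar d_n)}$. The marking is
\emph{consistent} if $\tau(v_0)=\pi(w)$ for every infinite path
$v_0,v_1,\dots$ with log $w$.
\end{definition}

By~\eqref{eq:pi}, a consistent marking is \emph{locally consistent}, meaning
that $\tau(v)=t(v)(\tau(v0),\tau(v1))$ for all $v$. For a locally consistent
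marking,
\begin{equation}\label{eq:local}
  \tau(v)=c\cdot\tau(u)\qquad
  \text{if $c$ is the log of the path from $v$ down to $u$.}
\end{equation}
When $A$ has one letter, we omit it from steps and write the operation as
$x*y$.

\begin{example}\label{ex:neg}
Let $H=\{0,1\}$ and $x*y=x$. If $w$ contains a step of direction $1$, let
$\pi(w)$ be the side of the first such step. Otherwise let $\pi(w)=1$ iff
all but finitely many sides of $w$ are $0$. This is a regular loop algebra.
No constant marking is consistent, as the leftmost branch shows. Marking
each node by the parity of the number of $1$s in it is consistent.
\end{example}

A family of non-empty sets $S_v\subseteq H$, $v\in2^*$, is \emph{closed} on
$t$ if
\begin{itemize}
\item $t(v)(x,y)\in S_v$ whenever $x\in S_{v0}$ and $y\in S_{v1}$;
\item $\pi\bigl(\brks{t(v_{n-1}),d_n,s_n}_{n\geq1}\bigr)\in S_{v_0}$ for every
  infinite path $v_n=v_{n-1}d_n$ and all $s_n\in S_{v_{n-1}\bar d_n}$.
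\end{itemize}
For instance, the family $S_v=H$ is closed. We can now state our main
result, which we prove in the next two sections.

\begin{theorem}[Existence of markings]\label{thm:main}
Let $(S_v)$ be a closed family on $t$. Suppose that the loop algebra is
regular, or that the tree $v\mapsto\brks{t(v),S_v}$ is regular. Then $t$ has
a consistent marking $\tau$ with $\tau(v)\in S_v$ for all $v$.
\end{theorem}

\section{A Guarded Section}\label{sec:section}

In this section $H$ is a loop algebra over one letter. A \emph{subalgebra}
is a non-empty subset that is closed under $*$ and contains $\pi(w)$
whenever it contains all sides of $w$. It is again a loop algebra. We call
$H$ \emph{minimal} if it has no proper subalgebra.

Our layered objects are \emph{terms}, generated inductively by
\[
  T ::= x \mid T_0*T_1 \mid \comb(d_n,T_n)_{n\geq1}
  \qquad(x\in H,\ d_n\in2).
\]
A term is drawn as a binary tree whose leaves are labelled in $H$. The term
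$\comb(d_n,T_n)_{n\geq1}$ has the infinite \emph{spine} $d_1d_2\dots$, with
$T_n$ attached at $d_1\dots d_{n-1}\bar d_n$. Its subterm at the spine node
$d_1\dots d_k$ is $\comb(d_n,T_n)_{n>k}$. The \emph{evaluation} map $\rho$ is
defined by
\[
  \rho(x)=x,\qquad \rho(T_0*T_1)=\rho(T_0)*\rho(T_1),\qquad
  \rho\bigl(\comb(d_n,T_n)_{n\geq1}\bigr)
  =\pi\bigl(\brks{d_n,\rho(T_n)}_{n\geq1}\bigr).
\]
We mark each node of a term by the value of its subterm. By~\eqref{eq:pi},
this marking is locally consistent at all inner nodes. Induction on terms
gives two further facts.
\begin{itemize}
\item[(T1)] Every infinite path in a term, with log $w$, starts at a node
  marked $\pi(w)$. For a spine this is the definition of $\rho$. Any other
  infinite path from the root enters one of the $T_n$, and we apply the
  induction hypothesis, \eqref{eq:pi} and~\eqref{eq:local}.
\item[(T2)] Replacing each leaf $x$ by a term of value $x$ yields a term,
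  and leaves the marks of all existing nodes unchanged.
\end{itemize}

\begin{definition}[Guardedness]
A term is \emph{guarded} if it is not a leaf, and the log of every path from
its root to a leaf acts on $H$ as a constant map.
\end{definition}

\begin{theorem}[Guarded section]\label{thm:section}
If $H$ is minimal, then there is a map $\upsilon$ from $H$ to guarded terms
with $\rho(\upsilon(h))=h$ for all $h\in H$.
\end{theorem}

In Example~\ref{ex:neg} one can take $\upsilon(h)=\comb(0,1-h)_{n\geq1}$. The
general case rests on two lemmas about transformation monoids. The first
shows that the mere existence of fixed points produces an order.

\begin{lemma}\label{lem:order}
Let $M$ be a transformation monoid on a finite set $I$ with $|I|\geq2$, and
suppose that every map in $M$ has a fixed point. For every $h\in I$ there is
a compatible preorder in which $h$ lies strictly below or strictly above
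some element.
\end{lemma}

\begin{proof}
Pass to the quotient of $I$ by a maximal compatible equivalence other than
$I\times I$. Fixed points descend to the quotient, and compatible preorders
pull back from it. So we may assume that equality and $I\times I$ are the
only compatible equivalences.

For $x\neq y$ let $O(x,y)=\{(fx,fy)\mid f\in M,\ fx\neq fy\}$, and let $O$ be
a set of this form of least size. For $(x,y)\in O$ we have
$O(x,y)\subseteq O$, and hence $O(x,y)=O$. In other words,
\begin{equation}\label{eq:hom}
  \text{every pair in $O$ is sent to every pair in $O$ by some map in $M$.}
\end{equation}
The reflexive transitive closure $\preceq$ of $O$ is a compatible preorder.
The equivalence generated by $O$ is compatible and is not equality, so it is
$I\times I$. In particular $h$ occurs in some pair of $O$. Thus we are done
if $\preceq$ is antisymmetric.

Otherwise the compatible equivalence ${\preceq}\cap{\succeq}$ is
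$I\times I$, so the directed graph $(I,O)$ is strongly connected. We show
that this is impossible. Choose a non-constant $f\in M$ whose image $U=f(I)$
has least size; the identity is non-constant, so $f$ exists. Let $G$ be the
set of those permutations of $U$ that are restrictions of maps $k\in M$ with
$k(I)\subseteq U$.

Let $x,x'\in U$. The sets $f^{-1}(x)$ and $f^{-1}(x')$ are non-empty proper
subsets of $I$, so each has an outgoing edge. That is, there are
$(y,z),(y',z')\in O$ with
\[
  fy=x\neq fz,\qquad fy'=x'\neq fz'.
\]
Then $(x,fz)\in O$, and by~\eqref{eq:hom} some $g\in M$ sends $(x,fz)$ to
$(y',z')$. The map $k=fg$ has its image in $U$, sends $x$ to $x'$, and sends
$fz$ to $fz'\neq x'$. Hence $kf$ is non-constant, and its image $k(U)$ equals
$U$ by the choice of $f$. So $k$ restricts to an element of $G$ that sends
$x$ to $x'$.

Since $G$ is finite, non-empty and closed under composition, it is a group,
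and we have shown that it is transitive. By Jordan's theorem, some $k\in M$
with $k(I)\subseteq U$ has no fixed point in $U$. It then has no fixed point
in $I$, contrary to the hypothesis.
\end{proof}

Let $V$ be a transformation monoid on $H$. We say that $f\in V$
\emph{sweeps} $H$ from $h$ if $fh=h$ and for every $x\in H$ there are
$f',f''\in V$ with $f=f'f''$ and $f''h=x$.

\begin{lemma}\label{lem:sweep}
Suppose that every map in $V$ has a fixed point. If an idempotent $e\in V$
sweeps $H$ from some $h$, then $e$ is constant.
\end{lemma}

\begin{proof}
Let $I=e(H)$. Then $h\in I$, and $e$ is the identity on $I$. Suppose that
$|I|\geq2$. The restrictions to $I$ of the maps $ef$, $f\in V$, form a
transformation monoid $M$ on $I$. Each has a fixed point, since a fixed point
of $ef$ in $H$ lies in $I$. Lemma~\ref{lem:order} gives a preorder $\preceq$
on $I$, compatible with $M$, and an element $z\in I$ strictly comparable
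with $h$. Reversing the preorder if necessary, we have $h\preceq z$ and
$z\not\preceq h$.

Define a preorder on $H$ by
\[
  x\leq y\quad\text{iff}\quad efx\preceq efy\ \text{ for all }f\in V.
\]
It is compatible with $V$, and $h\leq z$. As $H$ is finite, some $x\in H$ is
maximal, in the sense that $x\leq y$ implies $y\leq x$. Write $e=f'f''$ with
$f''h=x$. From $h\leq z$ we get $x\leq f''z$, and hence $f''z\leq x=f''h$.
Therefore
\[
  z=ef'f''z\preceq ef'f''h=h,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:section})]
Let $V$ consist of the maps by which finite words of steps act on $H$. Each
of them has a fixed point, as observed in Section~\ref{sec:alg}.

Fix $x\in H$, and consider the terms that are not leaves and have all their
leaves labelled $x$. Their values form a subalgebra, which is $H$ by
minimality. So for each $h\in H$ we can choose such a term $\upsilon_x(h)$ of
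value $h$.

Enumerate $H=\{x_1,\dots,x_k\}$. One \emph{round} transforms a term as
follows: for $j=1,\dots,k$ in turn, replace every current leaf $y$ by
$\upsilon_{x_j}(y)$. Let $\upsilon(h)$ be the result of applying $|V|+2$
rounds to the leaf $h$. It is not a leaf, and it has value $h$ by~(T2).

Consider a path from the root of $\upsilon(h)$ to a leaf. Let $u_i$ be the
node on it that was a leaf after round $i$. All $u_i$ are marked $x_k$, and
between $u_i$ and $u_{i+1}$ the path meets nodes marked $x_1,\dots,x_k$. Let
$f_i\in V$ be the action of the log from $u_i$ to $u_{i+1}$, for
$1\leq i\leq|V|+1$.

Two of the products $f_1\cdots f_i$ coincide. So there are $i<j$ such that
$p=f_1\cdots f_i$ and $g=f_{i+1}\cdots f_j$ satisfy $p=pg$.
By~\eqref{eq:local}, $g$ sweeps $H$ from $x_k$: given $x\in H$, split the
log from $u_{i+1}$ to $u_{j+1}$ at a node marked $x$. Every positive power
of $g$ then sweeps $H$ from $x_k$ too, and one such power $e$ is idempotent.
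By Lemma~\ref{lem:sweep}, $e$ is constant, and hence so is $p=pe$. The log
of the whole path acts as a composite with the factor $p$, so it acts as a
constant map.
\end{proof}

\section{Unfolding the Section}

We now iterate $\upsilon$. On a branch that crosses a guard, the value does
not depend on what lies beyond the guard. On any other branch, it is the
value that $\rho$ already assigned.

\begin{proposition}\label{prop:one}
For every loop algebra over one letter, the unique tree has a consistent
marking.
\end{proposition}

\begin{proof}
By passing to a subalgebra of least size, we may assume that $H$ is minimal.
Take $\upsilon$ from Theorem~\ref{thm:section} and any $h\in H$. Start with
$\upsilon(h)$, replace every leaf $x$ by a copy of $\upsilon(x)$, and repeat
forever. No $\upsilon(x)$ is a leaf, so every node of $2^*$ eventually
becomes an inner node. By~(T2), marks never change. We obtain a locally
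consistent marking $\tau$ of the full tree.

Consider an infinite path. We claim that it has a node $u$ with
$\tau(u)=\pi(w)$, where $w$ is the log of the path from $u$ on. If the path
eventually stays within one copy of some $\upsilon(x)$, this follows
from~(T1). Otherwise it crosses a whole copy, from its root $u$ to one of
its leaves $u'$. Then $w=cw'$, where $c$ is the log from $u$ to $u'$. Since
$c$ acts as a constant map,
\[
  \pi(w)=c\cdot\pi(w')=c\cdot\tau(u')=\tau(u).
\]
This proves the claim. By~\eqref{eq:pi} and~\eqref{eq:local}, the same
equation holds at the first node of the path.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:main})]
Suppose first that $v\mapsto\brks{t(v),S_v}$ is regular. Let $P$ be the
finite set of its subtrees. For $q\in P$, let $\brks{a_q,S_q}$ be the label
of its root, and write $qu$ for $q|_u$. On $H'=\prod_{q\in P}S_q$ define
\begin{align*}
  (x*y)_q&=a_q(x_{q0},y_{q1}),\\
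  \pi'\bigl(\brks{d_n,s_n}_{n\geq1}\bigr)_q
  &=\pi\bigl(\brks{a_{q_{n-1}},\,d_n,\,(s_n)_{q_{n-1}\bar d_n}}_{n\geq1}\bigr),
  \qquad\text{where }q_n=qd_1\dots d_n.
\end{align*}
These operations take values in $H'$ because the family is closed.
Equation~\eqref{eq:pi} for $\pi'$ is, in each coordinate, an instance
of~\eqref{eq:pi} for $\pi$. So $H'$ is a loop algebra over one letter, and
Proposition~\ref{prop:one} gives a consistent marking $\tau'$. Let $q(v)\in P$
be the subtree at $v$, and put $\tau(v)=\tau'(v)_{q(v)}\in S_v$. The
consistency equation for $\tau$ along a path from $v$ is the coordinate
$q(v)$ of the equation for $\tau'$ along the same path.

Now suppose that the algebra is regular. Then closedness and consistency are
MSO-definable, since they impose $\omega$-regular conditions on all paths.
The trees $v\mapsto\brks{t(v),S_v}$ for which the theorem fails therefore
form an MSO-definable set. By the first part this set contains no regular
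tree, so it is empty by Rabin's basis theorem.
\end{proof}

\section{Choice on Thin Sets}\label{sec:choice}

Let $\CT$ be the least class of subsets of $2^*$ that contains
$\{\varepsilon\}$ and is closed under the operations
\[
  X_0*X_1=0X_0\cup1X_1,\qquad
  \comb(d_n,X_n)_{n\geq1}=\bigcup\nolimits_{n\geq1}d_1\dots d_{n-1}\bar d_nX_n.
\]
By induction, all members of $\CT$ are non-empty and thin. \emph{Contexts}
are given by $C::=\Box\mid C*X\mid X*C$ with $X\in\CT$. The hole of a context
sits at a node, and $C[Y]\in\CT$ is the result of filling it with $Y\in\CT$.

\begin{definition}[Compositional choice]
A \emph{choice function} assigns to each $X\in\CT$ an element $\ch(X)\in X$.
It is \emph{compositional} if there is an equivalence $\approx$ of finite
index on $\CT$ such that
\begin{itemize}
\item[(C1)] the classes of $X_0*X_1$ and $\comb(d_n,X_n)_{n\geq1}$ are
  determined by the classes of the $X_n$ and the directions $d_n$;
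\item[(C2)] if $C$ has its hole at $v$ and $Y\approx Y'$, then $\ch(C[Y])$
  extends $v$ iff $\ch(C[Y'])$ does.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:choice}
There is no compositional choice function.
\end{theorem}

\begin{proof}
Suppose that $\ch$ is one. By~(C1), the classes of $\approx$ form a loop
algebra over one letter, with $\pi$ induced by $\comb$. Let $\tau$ be a
consistent marking, given by Proposition~\ref{prop:one}. For each node $v$,
fix a set $R_v$ in the class $\tau(v)$.

We construct nodes $v_n=d_1\dots d_n$ and contexts $C_n$ with hole at $v_n$
such that
\begin{equation}\label{eq:inv}
  \ch(C_n[Y])\text{ extends }v_n\qquad
  \text{for all $Y$ in the class $\tau(v_n)$.}
\end{equation}
Start with $C_0=\Box$. Given $C_n$, the set $Y=R_{v_n0}*R_{v_n1}$ lies in
$\tau(v_n)$ by local consistency, and $\varepsilon\notin Y$. Hence
$\ch(C_n[Y])$ extends $v_nd$ for some $d\in 2$. Put $d_{n+1}=d$, and let
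$C_{n+1}$ be $C_n[\Box*R_{v_n1}]$ if $d=0$ and $C_n[R_{v_n0}*\Box]$ if $d=1$.
Then~\eqref{eq:inv} holds at stage $n+1$ for the set $R_{v_{n+1}}$, and
by~(C2) it holds for its whole class.

This walk never terminates, and its log describes a thin set. Let
\[
  X_k=\comb\bigl(d_n,R_{v_{n-1}\bar d_n}\bigr)_{n>k}\in\CT.
\]
Then $X_0=C_k[X_k]$, and $X_k$ lies in $\tau(v_k)$ because $\tau$ is
consistent. By~\eqref{eq:inv}, the finite word $\ch(X_0)$ extends $v_k$ for
every $k$, which is impossible.
\end{proof}

Call $W\subseteq2^\omega$ a \emph{tail set} if
$\beta\in W\Leftrightarrow d\beta\in W$ for all $d$ and $\beta$. Its
\emph{branch predicate} holds of a set $Z$ of nodes when $Z$ is the set of
finite prefixes of a word in $W$. Tail sets need not be regular, or even
measurable.

\begin{corollary}[Thin choice conjecture]\label{cor:mso}
No MSO formula $\varphi(x,X)$, even with fixed sets of nodes as parameters,
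holds for exactly one $x\in X$ whenever $X$ is non-empty and thin. Without
parameters, the same is true for MSO extended by branch predicates of
arbitrary tail sets.
\end{corollary}

\begin{proof}
Consider first a formula $\varphi$ of the extended logic without parameters.
We show by the composition method~\cite{She75} that a choice function
defined by $\varphi$ would be compositional.

Use set variables only, with the following atomic formulas: $Z\subseteq Z'$;
$Z$ is empty; $Z$ is a singleton; $Z$ contains the root; some node of $Z$ has
its $d$-child in $Z'$; and the finitely many branch predicates that occur in
$\varphi$. Write $\equiv_m$ for agreement of two tuples of sets on all
formulas of quantifier rank at most $m$. For each length of tuples, this
equivalence has finite index.

Let $F$ be an antichain of nodes. Suppose that two tuples coincide outside
the subtrees rooted in $F$, and that their restrictions to each of these
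subtrees are $\equiv_m$-equivalent. Then the tuples are
$\equiv_m$-equivalent, by induction on $m$. For $m=0$, each atomic fact is
determined by the common part and the atomic facts in the subtrees. For a
branch predicate this is because a branch either avoids $F$ or enters exactly
one of the subtrees, where the tail property applies. For the induction
step, answer a chosen set separately in each subtree and copy it elsewhere.

Let $m$ be the rank of a formula expressing that the element chosen from $X$
extends the node in the singleton $Z$. Take $\equiv_{m+1}$ as $\approx$. The
previous paragraph gives~(C1). If $Y\approx Y'$, then
$(Y,\{\varepsilon\})\equiv_m(Y',\{\varepsilon\})$, since atomic formulas
characterise $\{\varepsilon\}$. Hence $(C[Y],\{v\})\equiv_m(C[Y'],\{v\})$ for
a context with hole at $v$, which gives~(C2). This contradicts
Theorem~\ref{thm:choice}.

For an MSO formula with parameters, the parameter values that make it a
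choice function on thin sets form an MSO-definable set of trees. If this set
were non-empty, it would contain a regular tree. Regular sets of nodes are
MSO-definable, so the parameters could be eliminated.
\end{proof}

\section{Bi-unambiguous Languages}\label{sec:bi}

We finally turn to the decision problem that motivated the conjecture. Our
automata are nondeterministic parity tree automata with a set of initial
states.

The \emph{type} $\tp_\CA(t)$ of a tree $t$ is the set of states from which
$\CA$ has an accepting run on $t$. The types of trees form a regular loop
algebra $H_\CA$. Here $a(h_0,h_1)$ is the set of states $q$ that have a
transition $(q,a,q_0,q_1)$ with $q_0\in h_0$ and $q_1\in h_1$. The set
$\pi(w)$ consists of the states from which some sequence of transitions
follows $w$, satisfies the parity condition, and sends to each side a state
belonging to that side. Thus $\pi(w)$ is the type of any tree obtained by
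attaching trees of the indicated types to the labelled spine described
by $w$.

Let $\CA$ recognise $L$. Write $t\sim t'$ if
$C[t]\in L\Leftrightarrow C[t']\in L$ for every tree $C$ with a possibly
infinite antichain of holes, all of which are filled with the same tree.
Trees of equal type are $\sim$-equivalent, as one sees by gluing runs.

The relation $\sim$ is preserved by the binary operations and by attaching
trees to a spine. To see the latter, let $t_n\sim t'_n$ be attached to the
same spine. Replace each of these trees by a fixed representative of its
type, so that only finitely many pairs $(t_n,t'_n)$ occur. Then exchange the
trees one pair at a time. Within any $C$, each exchange is an instance of
the definition of $\sim$. The same argument applies to binary operations.

So the classes of $\sim$ form a loop algebra $H_L$. For every automaton $\CA$
recognising $L$, the natural map $H_\CA\to H_L$ is onto and preserves all
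operations. Choosing one type in each class shows that $H_L$ is regular.
Every tree has a \emph{canonical} consistent marking in either algebra, by
the types or the classes of its subtrees.

\begin{theorem}\label{thm:bi}
A regular tree language $L$ is bi-unambiguous iff every tree has only its
canonical consistent marking in $H_L$. This property is decidable, given an
automaton for $L$.
\end{theorem}

We first isolate the role of unambiguity.

\begin{lemma}\label{lem:unique}
Suppose that $\CB$ has exactly one accepting run from an initial state on
every tree, and that every state occurs in such a run. Then every consistent
marking in $H_\CB$ is canonical.
\end{lemma}

\begin{proof}
From each state $q$, every tree has at most one accepting run, since two such
runs could be inserted below an occurrence of $q$. Consequently, for types
$h_0,h_1$ and $q\in a(h_0,h_1)$, there is exactly one transition
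$(q,a,q_0,q_1)$ with $q_0\in h_0$ and $q_1\in h_1$.

Let $\tau$ be a consistent marking of $t$, and let $q\in\tau(v)$. These
transitions determine a unique run from $q$ on $t|_v$ whose state at each
node belongs to the mark of that node. Take an infinite path from $v$, with
log $w$. As $q\in\pi(w)$, some sequence of transitions from $q$ follows $w$
and satisfies the parity condition. Its $n$-th state belongs to the product
of the $n$-th tail of $w$, which is the mark of the $n$-th node. So this
sequence is the one used by our run. The run is therefore accepting, and
$\tau(v)\subseteq\tp_\CB(t|_v)$.

Conversely, let $q\in\tp_\CB(t|_v)$. Choose a tree whose accepting run has
state $q$ at some node $u$, and let $C$ be this tree with a hole at $u$. Then
the accepting run on $C[t|_v]$ has state $q$ at $u$. Let $s$ be a tree of
type $\tau(v)$. The accepting run on $C[s]$ has some state $q'\in\tau(v)$ at
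$u$. Since $q'\in\tp_\CB(t|_v)$, gluing gives an accepting run on $C[t|_v]$
with $q'$ at $u$. Hence $q=q'\in\tau(v)$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:bi})]
Suppose that $L$ is bi-unambiguous. Let $\CB$ be the disjoint union of
unambiguous automata for $L$ and its complement, with all states removed that
occur in no accepting run from an initial state. Then
Lemma~\ref{lem:unique} applies to $\CB$. One component of $\CB$ recognises
$L$, so there is a natural surjection $\kappa\colon H_\CB\to H_L$ that
preserves all operations.

Let $\tau$ be a consistent marking of $t$ in $H_L$. The sets
$S_v=\kappa^{-1}(\tau(v))$ form a closed family on $t$. By
Theorem~\ref{thm:main}, there is a consistent marking $\tau'$ in $H_\CB$ with
$\kappa\tau'=\tau$. By Lemma~\ref{lem:unique}, $\tau'$ is canonical, and
hence so is $\tau$.

Conversely, suppose that all consistent markings in $H_L$ are canonical.
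Consider the automaton that guesses a marking and runs, along every branch,
a deterministic parity automaton checking the consistency equation at all
nodes of that branch. Its accepting runs correspond bijectively to consistent
markings, so it has exactly one on each tree. Every class of $\sim$ lies
inside $L$ or inside its complement. Restricting the mark of the root
accordingly gives unambiguous automata for both languages.

For decidability, note that MSO can express whether a given set of states is
a type. It can also express whether two given types are $\sim$-equivalent, by
quantifying over trees $C$ with holes and over runs that reach the holes in
states of the respective type. So we can compute $H_L$, together with
automata for the fibres of its product. The existence of a tree with two
different consistent markings is then an MSO sentence.
\end{proof}

\section{Conclusions and Further Work}

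A finite algebra that gives values to all divergent linear loops also admits
consistent markings of branching trees. The proof represents each value by a
guarded term and iterates that representation, which resembles the treatment of
durations in~\cite{GN19}. The guards exist because a path that sweeps the
algebra often enough forgets where it ends. The thin choice conjecture and
the decidability of bi-unambiguity follow.

The analogy with durations has a limit. The construction of~\cite{GN19}
yields a uniform iteration operator, whereas our markings depend on choices.
By Example~\ref{ex:neg}, they cannot in general be made to depend only on
the subtree. It would be useful to characterise the algebras in which they
can, as a step towards the expansion problems of~\cite{Blu23}. We also leave
open the exact complexity of bi-unambiguity, and whether consistent markings
exist when neither the tree nor the algebra is regular. Finally, our test
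uses automata for both the language and its complement, and does not decide
whether a language alone is unambiguous.

\begin{thebibliography}{99}

\bibitem{BS13}
M.~Bilkowski and M.~Skrzypczak.
Unambiguity and uniformization problems on infinite trees.
In \emph{CSL 2013}, LIPIcs 23, 2013.

\bibitem{Blu23}
A.~Blumensath.
The expansion problem for infinite trees. arXiv preprint, 2023.

\bibitem{BIS13}
M.~Boja\'nczyk, T.~Idziaszek and M.~Skrzypczak.
Regular languages of thin trees. In \emph{STACS 2013}, LIPIcs 20, 2013.

\bibitem{CL07}
A.~Carayol and C.~L\"oding.
MSO on the infinite binary tree: choice and order.
In \emph{CSL 2007}, LNCS 4646, 2007.

\bibitem{CLNW10}
A.~Carayol, C.~L\"oding, D.~Niwi\'nski and I.~Walukiewicz.
Choice functions and well-orderings over the infinite binary tree.
\emph{Central European Journal of Mathematics} 8(4), 2010.

\bibitem{GN19}
S.~Goncharov and R.~Neves.
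An adequate while-language for hybrid computation. In \emph{PPDP 2019}.

\bibitem{GSRP17}
S.~Goncharov, L.~Schr\"oder, C.~Rauch and M.~Pir\'og.
Unifying guarded and unguarded iteration.
In \emph{FoSSaCS 2017}, LNCS 10203, 2017.

\bibitem{GS83}
Y.~Gurevich and S.~Shelah.
Rabin's uniformization problem.
\emph{Journal of Symbolic Logic} 48(4), 1983.

\bibitem{HM88}
D.~Hobby and R.~McKenzie.
\emph{The Structure of Finite Algebras}.
Contemporary Mathematics 76, AMS, 1988.

\bibitem{Ser03}
J.-P.~Serre.
On a theorem of Jordan. \emph{Bulletin of the AMS} 40(4), 2003.

\bibitem{She75}
S.~Shelah.
The monadic theory of order. \emph{Annals of Mathematics} 102(3), 1975.

\bibitem{Skr16}
M.~Skrzypczak.
\emph{Descriptive Set Theoretic Methods in Automata Theory}.
LNCS 9802, Springer, 2016.

\bibitem{Tho97}
W.~Thomas.
Languages, automata, and logic.
In \emph{Handbook of Formal Languages}, vol.~3, Springer, 1997.

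\bibitem{Tra07}
A.~N.~Trahtman.
The \v{C}ern\'y conjecture for aperiodic automata.
\emph{Discrete Mathematics and Theoretical Computer Science} 9(2), 2007.

\bibitem{Vol09}
M.~V.~Volkov.
Synchronizing automata preserving a chain of partial orders.
\emph{Theoretical Computer Science} 410(37), 2009.

\bibitem{Wil93}
T.~Wilke.
An algebraic theory for regular languages of finite and infinite words.
\emph{International Journal of Algebra and Computation} 3(4), 1993.

\bibitem{Zie98}
W.~Zielonka.
Infinite games on finitely coloured graphs with applications to automata on
infinite trees. \emph{Theoretical Computer Science} 200, 1998.

\end{thebibliography}
\end{document}
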